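\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{The sharp seed threshold of the projected power method\\ for the correlated Gaussian Wigner model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \emph{graph matching} one seeks the hidden vertex correspondence between two correlated graphs with weight matrices $A,B$. The \emph{projected power method} (PPM) refines a partially correct matching $X$, the seed, by repeatedly replacing it with the greedy rounding of $AXB$. For the correlated Gaussian Wigner model on $n$ vertices with correlation $\rho$, Araya, Braun and Tyagi proved that PPM succeeds from every seed, even a data-dependent one, in which all but a small constant fraction of the pairs are correct. We show that the number of correct pairs really needed is $3\sqrt{n\log n}/\rho$. With high probability, PPM recovers the hidden matching from every seed with at least $(3+\epsilon)\sqrt{n\log n}/\rho$ correct pairs. It takes $O(\log\log n)$ iterations for any $\rho$, and three if $\rho\ge n^{-1/4}$. Conversely, if $\rho\gg\sqrt{\log n/n}$, there is a seed with $(3-\epsilon)\sqrt{n\log n}/\rho$ correct pairs from which PPM never recovers it. We also show that PPM with optimal rounding has a basin of attraction of linear radius down to the information-theoretic threshold.
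\end{abstract}

\section{Introduction}

Given two weighted graphs on $n$ vertices, the \emph{graph matching problem} asks for the bijection between their vertices that best aligns their edges. It arises in network de-anonymization, in shape matching and in the comparison of biological networks. A common strategy is to compute a rough matching, called a \emph{seed}, and then to refine it. The seed is usually computed from the same two graphs, so a guarantee for the refinement should hold for all seeds of a given quality at once.

The projected power method (PPM) is among the simplest refinements. \citet{ABT} analysed it in the correlated Gaussian Wigner (CGW) model with correlation $\rho$. For a seed independent of the graphs, they showed that a number of correct pairs of order $\sqrt{n\log n}/\rho$ is enough. Their uniform result, Theorem~3 of that paper, needs $(1-\kappa)n$ correct pairs, where $\kappa=(9/410)^2\rho^2<0.0005$, and uses $2\log n$ iterations. We determine the true uniform threshold, including its constant.

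\paragraph{Contributions.}
\begin{itemize}
\item PPM recovers the hidden matching from \emph{every} seed with at least $(3+\epsilon)\sqrt{n\log n}/\rho$ correct pairs (Theorem~\ref{thm:upper}). It needs $\log_2\log n+O(1)$ iterations, and only three at any constant noise level.
\item The constant $3$ is optimal whenever $\rho\gg\sqrt{\log n/n}$ (Theorem~\ref{thm:lower}). Below it there are seeds whose iterates alternate forever between the neighbourhoods of two spurious matchings.
\item At the scale $\rho\asymp\sqrt{\log n/n}$, PPM corrects a constant fraction of arbitrary errors as soon as $\rho^2\ge(6+\epsilon)\log n/n$. With optimal rounding the constant $6$ becomes $4$, which is the information-theoretic threshold of the seedless problem (Theorem~\ref{thm:window}).
\end{itemize}

\subsection{Notation}
We write $\cP_n$ for the $n\times n$ permutation matrices, $I$ for the identity and $I_W$ for the diagonal indicator matrix of $W\subset[n]$. For $X,X'\in\cP_n$, we let $\fix(X)=\tr X$ and let $d(X,X')$ be the number of rows in which $X$ and $X'$ differ. The Frobenius inner product is $\ip{\cdot}{\cdot}$, the operator norm is $\|\cdot\|$, and $|N|=\sum_{ij}|N_{ij}|$. A \emph{matching} is a $0/1$ matrix with at most one $1$ in each row and column. We identify it with the set of its nonzero entries. The \emph{indices} of the entry $(i,j)$ are $i$ and $j$. ``With high probability'' (w.h.p.) means with probability $1-o(1)$ as $n\to\infty$. Positive constants $c,C$ may change from line to line, and may depend on $\epsilon$ and other fixed parameters, but not on $n$ or $\rho$. Throughout,
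\[
L=\sqrt{n\log n},\qquad \theta=\frac Ln,\qquad k_*=\frac L\rho,\qquad r=\frac{\rho}{\theta}=\frac n{k_*}.
\]
In particular $\theta L=\theta^2n=\log n$.

\subsection{The statistical model}
Let $A,Z$ be independent symmetric matrices whose entries on and above the diagonal are independent centred Gaussians, of variance $1$ off the diagonal and $2$ on it. In the CGW model we observe $A$ and a relabelled copy of
\[
B=\rho A+\sigma Z,\qquad \rho=\sqrt{1-\sigma^2}\in(0,1],
\]
where $\rho$ may depend on $n$. This is the model of \citet{ABT} multiplied by $\sqrt n$, which does not affect the algorithm. PPM commutes with relabelling, so we take the hidden matching to be $I$. The number of correct pairs of a seed $X$ is then $\fix(X)$.

\subsection{Related work}

\paragraph{Information-theoretic limits.}
Without a seed, the threshold for exact recovery in the CGW model is $\rho^2=4\log n/n$ \citep{Gan,WXY}. Thus Theorem~\ref{thm:lower} covers all correlations outside a constant-factor window around this threshold.

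\paragraph{Efficient algorithms.}
\begin{itemize}
\item \textbf{Seedless algorithms.} \citet{DL} gave a polynomial-time algorithm for every constant $\rho>0$, and \citet{Li} gave a robust variant. For constant $\rho$, our results therefore concern the behaviour of PPM and not computational feasibility. We know of no polynomial-time seedless algorithm when $\rho$ is polynomially small, a range that our theorems include. See \citet{Mas} for a survey.
\item \textbf{Seeded algorithms.} \citet{LS} and \citet{YXL} studied one refinement step from a partially correct seed in Erd\H{o}s--R\'enyi graphs. For dense graphs, the latter obtain the order $\sqrt{n\log n}$ for a data-independent seed. Refinements of almost correct data-dependent seeds appear in \citet{MRT} for sparse graphs, and in \citet{ABT} and \citet{Li} for Wigner matrices. Closest in spirit to our positive result is \citet{FSL}. For correlated Bernoulli graphs, they prove that the Frank--Wolfe method converges in two steps, uniformly over initial points of large enough trace, and this trace may be sublinear. Uniformity at sublinear overlap thus has a precedent, for a different algorithm and model. We are not aware of an earlier sharp constant, or of a matching converse, for such an iteration.
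\end{itemize}

\paragraph{Projected power method.}
PPM was proposed for graph alignment by \citet{OV}. We study the version of \citet{ABT}, which uses the greedy rounding of \citet{LS}. \citet{HL} recently analysed PPM for the different problem of permutation synchronization.

\paragraph{Techniques.}
Our converse combines a truncated second moment with concentration of measure, an idea that goes back to \citet{Fri}. \citet{DGZ} used it to find stable local optima with $o(n)$ violated constraints. Here we can afford only $o(\sqrt{n\log n})$ violations. We reach this precision by applying the classical Gaussian interpolation formula to penalized weights.

\section{Algorithm}

The greedy rounding $\tau(C)\in\cP_n$ of an $n\times n$ matrix $C$ selects a largest entry, deletes its row and column, and repeats. Ties may be broken in any way. One iteration of PPM is the map
\[
\Phi(X)=\tau(AXB),
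\]
and the output after $t$ iterations from the seed $X$ is $\Phi^t(X)$. By \emph{optimal rounding} we mean replacing $\tau(C)$ with a maximizer of $\ip YC$ over $Y\in\cP_n$. The rounding is greedy unless we say otherwise.

\begin{remark}[Diagonals]
Theorem~3 of \citet{ABT} removes the diagonals of $A$ and $B$. W.h.p.\ this changes every entry of $AXB$ by $O(\log n)$, simultaneously for all $X$. Our proofs absorb such an error, so the results hold for both versions.
\end{remark}

\section{Main results}

\subsection{Exact recovery, uniformly in the seed}

\begin{theorem}\label{thm:upper}
Fix $\epsilon>0$ and let $\rho\in(0,1]$ be arbitrary. W.h.p., every $X\in\cP_n$ with
\[
\fix(X)\ge(3+\epsilon)\frac{\sqrt{n\log n}}{\rho}
\]
satisfies $\Phi^t(X)=I$ for all $t\ge\log_2\log n+C$. If $\rho\ge n^{-1/4}$, this holds for all $t\ge3$.
\end{theorem}

For comparison, the one-step theorem of \citet{ABT} for \emph{data-independent} seeds asks for more than $33k_*$ correct pairs.

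\subsection{Optimality of the constant}

\begin{theorem}\label{thm:lower}
Fix $\epsilon\in(0,1)$ and assume $\rho\sqrt{n/\log n}\to\infty$. W.h.p.\ there is $X\in\cP_n$ with $\fix(X)=\lfloor(3-\epsilon)k_*\rfloor$ such that
\[
\fix(\Phi^t(X))\le\epsilon k_*\qquad\text{for all }t\ge1 .
\]
\end{theorem}

The two theorems together give the sharp threshold.

\begin{corollary}
Let $k_{\rm c}$ be the least $k$ such that PPM reaches $I$ from every seed with at least $k$ correct pairs. If $\rho\sqrt{n/\log n}\to\infty$, then $\rho k_{\rm c}/\sqrt{n\log n}\to3$ in probability.
\end{corollary}

\paragraph{Discussion.}
The following heuristic explains the constant. A seed with $k$ correct pairs gives the diagonal of $AXB$ the mean $\rho k$, and each entry has noise of variance about $n$. One selected entry $(i,j)$ blocks both $(i,i)$ and $(j,j)$, so $n/2$ large entries can block the whole diagonal. Measure log-probabilities in units of $n\log n$. Lowering the diagonal by $sL$ costs $s^2/2$, and raising $n/2$ entries to $zL$ costs $z^2/4$. The choice of the seed supplies entropy $1$, and the choice of those entries supplies $1/2$. The maximum of $s+z$ subject to $s^2/2+z^2/4\le3/2$ is $3$, attained at $s=1$, $z=2$.

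\subsection{Correlation near the information-theoretic threshold}

\begin{theorem}\label{thm:window}
Fix $\epsilon>0$ and assume $\rho^2\ge(6+\epsilon)\log n/n$. There is $\delta=\delta(\epsilon)>0$ such that w.h.p.\ every $X$ with $\fix(X)\ge(1-\delta)n$ satisfies $\Phi^t(X)=I$ for all $t\ge\log_2\log n+C$. With optimal rounding, the same holds under the condition $\rho^2\ge(4+\epsilon)\log n/n$.
\end{theorem}

It follows that seeds which ignore the data have a strictly smaller threshold.

\begin{corollary}\label{cor:fixed}
Assume $\rho^2\ge(6+\epsilon)\log n/n$. If $X$ is independent of $(A,B)$ and $\fix(X)\ge(\sqrt2+\epsilon)k_*$, then w.h.p.\ $\Phi^t(X)=I$ for all $t\ge\log_2\log n+C$.
\end{corollary}

\section{Proofs}

\subsection{Preliminaries}
Let $\xi$ be the standard Gaussian vector formed by the normalized independent entries of $A$ and $Z$. All our random variables are built from
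\[
H(N,P)=\ip N{APB}=\sum_{i,j,k,l}N_{ij}P_{kl}A_{ik}B_{jl}=H(P,N).
\]
A \emph{bounded form} is a quadratic form $\zeta^\top T\zeta$ in a standard Gaussian vector of dimension $O(n^2)$, with $T$ symmetric and $\|T\|=O(1)$. The next three lemmas are proved in Appendix~\ref{app:tech}.

\begin{lemma}\label{lem:wick}
Let $N,P,N',P'$ have bounded absolute row and column sums. Then $H(N,P)$ is a bounded form in $\xi$, its variance is $O(|N||P|)$, and
\begin{align*}
\E H(N,P)&=\rho\big(\tr N\tr P+\ip N{P^\top}\big),\\
\Cov\big(H(N,P),H(N',P')\big)&=\ip N{N'}\ip P{P'}+\ip N{P'}\ip P{N'}\\
&\quad+\rho^2\big(\ip N{N'^\top}\ip P{P'^\top}+\ip N{P'^\top}\ip P{N'^\top}\big)+O(|N|).
\end{align*}
\end{lemma}

\begin{lemma}\label{lem:forms}
Let $G$ be a bounded form. For $x\ge0$ and $|\lambda|\le c$,
\[
\PP\big(|G-\E G|>\sqrt{2x\Var G}+Cx\big)\le2e^{-x},\qquad
\log\E e^{\lambda G}=\lambda\E G+\tfrac{\lambda^2}2\Var G\,(1+O(\lambda)).
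\]
\end{lemma}

\begin{lemma}\label{lem:unif}
W.h.p., for all $a,b$ and all matchings $N,P$ with $|N|\le a$ and $|P|\le b$,
\[
|H(N,P)-\E H(N,P)|\le C\sqrt{ab(a+b)\log n}+C(a+b)\log n .
\]
Moreover, w.h.p.\ $|H(I_W,I_F)-\E H(I_W,I_F)|\le Cn^{3/2}$ for all $W,F\subset[n]$.
\end{lemma}

\subsection{Proofs of Theorems \ref{thm:upper} and \ref{thm:window}}
For a seed $X$, write $k=\fix(X)$, $m=n-k$ and $m'=n-\fix(\Phi(X))$. Let $F$ be the set of fixed points of $X$, and let $X^\circ=X-I_F$.

\paragraph{Step 1.} We first turn the errors of the output into one linear inequality.

Let $W$ be the set of non-fixed points of $Y=\Phi(X)$. For $i\in W$, consider the entries of $Y$ in row $i$ and in column $i$, and let $e(i)$ be the one selected first. The entry $(i,i)$ was available at that moment, so $(AXB)_{e(i)}\ge(AXB)_{ii}$. Let $S_e$ be the number of $i\in W$ with $e(i)=e$, and put $M=S-I_W$. Summing over $W$ gives
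\begin{equation}\label{eq:cert}
H(M,X)\ge0 .
\end{equation}
We call $M$ a \emph{certificate} of size $m'$. The matrix $S$ is supported on an off-diagonal matching, its nonzero entries are $1$ or $2$, and $|S|=m'$. If $i,j$ form a $2$-cycle of $Y$, then $e(i)=e(j)$. Hence $\ip S{S^\top}=0$. If $a\le m'/2$ entries of $S$ equal $2$, then $S$ has $m'-a$ nonzero entries, and
\begin{equation}\label{eq:certnorm}
\|S\|_F^2=m'+2a,\qquad\|M\|_F^2=2m'+2a,\qquad\ip M{M^\top}=m',\qquad\tr M=-m'.
\end{equation}
There are at most $n^{m'}$ choices of $Y$, and so at most $(2n)^{m'}$ certificates of size $m'$.

For optimal rounding, \eqref{eq:cert} holds with $M=Y-I=S-I_W$, where now $S$ is the off-diagonal part of $Y$. In that case $\|S\|_F^2=m'$ and $\ip S{S^\top}\le m'$.

\paragraph{Step 2.} The following estimate is the source of the constant $3$.

\begin{proposition}\label{prop:global}
W.h.p., every $X\in\cP_n$ satisfies $\rho km'\le3L\max(m,m')+Cn^{3/2}$.
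\end{proposition}

\begin{proof}
Put $G=H(M,X^\circ)+H(S,I_F)$. By \eqref{eq:cert} and Lemmas~\ref{lem:wick} and~\ref{lem:unif},
\[
G\ge H(I_W,I_F)\ge\rho km'-Cn^{3/2}.
\]
We bound $G$ from above by a union bound over all pairs $(X,M)$, using the following parameters. Let $p$ be the number of points in $2$-cycles of $X$. Let $u$ be the number of nonzero entries of $S$ in $X\cup X^\top$, and let $w$ be their sum. Let $w'$ be the sum of the entries of $S$ in $X\cap X^\top$. Then
\begin{equation}\label{eq:params}
w'\le w\le m',\qquad w'\le p,\qquad w\le2u,\qquad w\le u+a .
\end{equation}
The second inequality holds because each $2$-cycle of $X$ carries at most one nonzero entry of $S$.

Fix the parameters, which take polynomially many values. There are at most $3^nn^{m-p/2}$ choices of $X$. Given $X$, there are at most $C^nn^{m'-a-u}$ choices of $M$, since an entry in $X\cup X^\top$ has only two possible positions in its row. The number of pairs is therefore at most $C^nn^{\mathsf E/2}$, where
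\[
\mathsf E=2m+2m'-2a-p-2u .
\]
By Lemma~\ref{lem:wick} and \eqref{eq:certnorm}, $\E G=O(n)$ and
\begin{align*}
\Var H(M,X^\circ)&\le(2m'+2a)m+m'p+\ip SX^2+\ip S{X^\top}^2+O(n),\\
\Var H(S,I_F)&\le(m'+2a)k+O(n).
\end{align*}
The covariance of these two forms is at most $O(n)$, because $\ip{X^\circ}{I_F}=0$, $\ip M{I_F}\le0$ and $S\ge0$. The numbers $\ip SX$ and $\ip S{X^\top}$ are at most $w$ and sum to $w+w'$, so their squares sum to at most $w^2+w'^2$. Hence $\Var G\le n\mathsf V+O(n)$, where
\[
\mathsf V=2m'+2a+p+(w^2+w'^2)/n .
\]
Lemma~\ref{lem:forms} with $x=\frac12\mathsf E\log n+Cn$ shows that w.h.p.\ $G\le L\sqrt{\mathsf E\mathsf V}+Cn^{3/2}$ for all pairs.

It remains to prove that $\mathsf E\mathsf V\le9\bar m^2$, where $\bar m=\max(m,m')$. We may assume $\bar m>0$, and we measure $a,p,u,w,w'$ in units of $\bar m$. Then
\[
0\le\mathsf E/\bar m\le\bar{\mathsf E}:=4-2a-p-2u,\qquad \mathsf V/\bar m\le\bar{\mathsf V}:=2+2a+p+w^2+w'^2 .
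\]
Put $y=w+w'-1$. By \eqref{eq:params},
\[
\bar{\mathsf E}+\bar{\mathsf V}\le6+w^2+w'^2-w\le6+wy .
\]
If $y\le0$, then $\bar{\mathsf E}\bar{\mathsf V}\le9$. Suppose $y>0$ and put $v=w+y$. By \eqref{eq:params}, $\bar{\mathsf E}\le4-2w-w'=3-v$. Since $w\le1$ and $x\mapsto x(6+y-x)$ increases on $[0,3]$,
\[
\bar{\mathsf E}\bar{\mathsf V}\le(3-v)(3+v+y)\le9-v^2+3y .
\]
Finally $w\ge(1+y)/2$, so $v\ge(1+3y)/2\ge\sqrt{3y}$. The right-hand side is therefore at most $9$.
\end{proof}

\paragraph{Step 3.} Near the identity the convergence is quadratic.

\begin{proposition}\label{prop:local}
Let $\kappa=3$ for greedy rounding and $\kappa=2$ for optimal rounding, and assume $r\ge\sqrt{2\kappa}+\epsilon$. There is $\delta>0$ such that w.h.p.\ every $X$ with $m\le\delta n$ satisfies
\[
m'\le C\Big(\frac{m^2\log n}{(\rho n)^2}+\frac{m\log n}{\rho n}\Big).
\]
\end{proposition}

\begin{proof}
We claim that w.h.p.\ every certificate $M$, of any size $m'$, satisfies
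\begin{equation}\label{eq:margin}
H(M,I)\le-c\rho nm'.
\end{equation}
Lemma~\ref{lem:wick} gives $\E H(M,I)\le-\rho nm'=-rLm'$ and
\[
\Var H(M,I)\le nm'\big(\kappa+m'/n+3\rho^2+o(1)\big),\qquad
\Var H(S,I)\le nm'\big(\kappa-1+\rho^2+o(1)\big).
\]
Fix a small $\gamma>0$. Apply Lemma~\ref{lem:forms} to both forms with $x=(1+\gamma)m'\log n$. This allows a union bound over all certificates, since $\sum_{m'\ge1}(2n^{-\gamma})^{m'}\to0$.

If $\rho\ge\gamma$, the deviation of $H(M,I)$ from its mean is $O(Lm')=o(\rho nm')$. If $\rho<\gamma$ and $m'\le\gamma n$, it is at most $(\sqrt{2\kappa}+O(\gamma))Lm'$. If $\rho<\gamma$ and $m'>\gamma n$, the same bound follows from $H(M,I)=H(S,I)-H(I_W,I)$, because the last term deviates by $O(n^{3/2})=o(Lm')$. For small $\gamma$ this proves \eqref{eq:margin}.

The matrix $M$ is a signed sum of three matchings of size at most $m'$, and $X-I$ is a difference of two matchings of size $m$. Also $\E H(M,X-I)\le\rho m'(m+2)$. So \eqref{eq:cert}, \eqref{eq:margin} and Lemma~\ref{lem:unif} give
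\[
c\rho nm'\le\rho m'(m+2)+C\big(m'\sqrt{m\log n}+m'\log n\big)+C\big(m\sqrt{m'\log n}+m\log n\big).
\]
We have $\rho n\ge2L$. Hence, for small $\delta$, the first two terms on the right sum to at most half of the left-hand side. Solving the remaining inequality for $m'$ proves the proposition.
\end{proof}

\paragraph{Conclusion.}
Let $m_t=n-\fix(\Phi^t(X))$ and $\beta_t=m_t/n$. If $\beta_t\le\delta$, Proposition~\ref{prop:local} gives $\beta_{t+1}\le C\beta_t(\beta_t+\theta)$. Decrease $\delta$ so that $2C\delta\le1/2$. Then $2C\beta_{t+1}\le(2C\beta_t)^2$ as long as $\beta_t\ge\theta$, and so $\beta_t<\theta$ after $\log_2\log n+O(1)$ steps. Two more steps give $\beta_t=O(\theta^3)<1/n$, that is, $m_t=0$. The same recursion shows $\Phi(I)=I$. This proves Theorem~\ref{thm:window}.

In Theorem~\ref{thm:upper} we may assume $r\ge3+\epsilon$, since otherwise no seed qualifies. Whenever $m_t\le m_0$, Proposition~\ref{prop:global} gives
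\[
m_{t+1}\le\frac3{3+\epsilon}\,m_t+o(n).
\]
Thus $m_t\le\delta n$ after a bounded number of steps, and Theorem~\ref{thm:window} applies.

Now let $\rho\ge n^{-1/4}$. The last display gives $m_1\le(1-c)n$. Apply \eqref{eq:cert} and Lemma~\ref{lem:unif} to the seed $\Phi(X)$. This yields $c\rho nm_2\le Cn\sqrt{m_2\log n}+Cn\log n$, so $m_2\le C\rho^{-2}\log n\le C\sqrt n\log n$. Proposition~\ref{prop:local} then gives $m_3=o(1)$, so $m_3=0$. \qed

\begin{proof}[Proof of Corollary \ref{cor:fixed}]
Let $h=(\sqrt2+\epsilon/2)L$. A diagonal entry of $AXB$ has mean at least $\rho k$ and variance $O(n)$, so it exceeds $h$ with probability $1-o(1)$. An off-diagonal entry has mean $O(1)$ and variance $n+O(1)$. By Lemma~\ref{lem:forms}, it exceeds $h$ with probability $O(n^{-1-c})$. Hence w.h.p.\ all but $o(n)$ diagonal entries are the strict maxima of their row and column. Greedy rounding selects all such entries \citep[Lemma~2]{ABT}. Now apply Theorem~\ref{thm:window} to $\Phi(X)$.
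\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

\paragraph{Step 1.} We describe the spurious pair of matchings. Set
\[
s=1-\frac\epsilon2,\qquad z_1=2,\qquad z_2=\sqrt2+\frac\epsilon4,\qquad z_3=\frac{z_1+z_2}2,\qquad\eta=\frac\epsilon{100}.
\]
These values satisfy
\begin{equation}\label{eq:choice}
2s^2+z_2^2<4,\qquad\frac{s^2}2+s\eta\le\frac12-\frac\epsilon5 .
\end{equation}
Assume for now that $8$ divides $n$, and split $[n]$ into equal blocks $V_a$, $a\in\mathbb Z/8$. A matrix has \emph{degree} $d$ if it is supported on $\bigcup_aV_a\times V_{a+d}$. Let $\Omega$ be the set of pairs $\omega=(X,Y)$ of permutation matrices of degrees $1$ and $2$, respectively.

Write $Y=Y_1+Y_2$, where $Y_1$ consists of the rows in $V_0\cup V_1\cup V_4\cup V_5$. Every $i\in[n]$ is an index of exactly one entry of $Y_1$. Put
\[
M_\omega=z_1Y_1+z_2Y_2-sI .
\]
We look for $\omega$ such that $AXB$ resembles $LM_\omega$ plus noise, and $AYB$ resembles $z_3LX$ plus noise. We express this by six families of \emph{constraints}. Each constraint concerns one entry $e$ of a matrix $APB$, and has a target $m_e$, a sign $\varsigma$ and a tolerance $h$.
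\[
\begin{array}{c|c|c|c|c|c}
\text{family}&P&\text{entries}&m_e&\varsigma&h\\\hline
1&X&e\notin Y\cup I&0&+&\sqrt2+\eta\\
2&Y&e\notin X&0&+&\sqrt2+\eta\\
3&X&e\in Y&(M_\omega)_e&-&\eta\\
4&X&e\in I&-s&+&\eta\\
5&Y&e\in X&z_3&-&\eta\\
6&I&e\in X&-s&-&\eta
\end{array}
\]
The \emph{violation} of a constraint is
\[
v_e=\varsigma\big((APB)_e/L-m_e\big)-h .
\]
Families 1 and 2 are called \emph{wide}, and the others \emph{narrow}. Family 6 is used only as a truncation in the second moment argument. The next proposition is proved in Appendix~\ref{app:main}.

\begin{proposition}\label{prop:cycle}
Fix $\gamma>0$ and let $\rho\in(0,1]$ be arbitrary. W.h.p.\ there are $\omega\in\Omega$ and $U\subset[n]$ with $|U|\le\gamma L$ such that $v_e\le2\eta$ for every constraint with no index in $U$.
\end{proposition}

If $8$ does not divide $n$, apply the proposition to the leading principal submatrices of order $8\lfloor n/8\rfloor$. Extend $X$ and $Y$ by the identity, and add the remaining indices to $U$. The entries change by $O(\log n)$, which is negligible below. In all cases $X$ and $Y$ have at most $7$ fixed points.

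\paragraph{Step 2.} We show that $\Phi$ maps each of the sets
\[
\mathcal X=\{X':d(X',X)\le7k_*,\ \fix(X')\le(3-\epsilon)k_*\},\qquad\mathcal Y=\{Y':d(Y',Y)\le\eta k_*\}
\]
into the other. Recall that $L\le k_*=o(n)$.

Let $X'\in\mathcal X$ and $b=\lceil\gamma k_*\rceil$. For a deterministic $X'-X$, the mean of $A(X'-X)B$ is $\rho(\fix X'-\fix X)I$, up to $O(1)$ in each entry. Let $\Delta$ be the matrix $A(X'-X)B$ minus this mean. By Lemma~\ref{lem:unif}, which holds for all matchings at once, every matching $N$ of size $b$ satisfies
\[
|\ip N\Delta|\le Ck_*\sqrt{k_*\log n}+Ck_*\log n=o(bL).
\]
So the entries with $|\Delta_e|\ge\eta L$ contain no matching of size $2b$. Add to $U$ the indices of a maximal matching among them. This gives a set $U'$ of size $u\le7\gamma k_*$.

Call an entry \emph{exceptional} if it has an index in $U'$. The non-exceptional entries of $AX'B/L$ satisfy the following bounds:
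\begin{itemize}
\item on $Y_1$ they are at least $2-5\eta$, and on $Y_2$ at least $z_2-5\eta$;
\item on the diagonal they are at most $(3-\epsilon)-s+5\eta<2-5\eta$;
\item elsewhere they are at most $\sqrt2+5\eta<z_2-5\eta$.
\end{itemize}
Each of $Y$ and $\Phi(X')$ has at most $2u$ exceptional entries. An unselected entry of $Y$ is blocked by a selected entry that is at least as large and lies in its row or column. Each selected entry blocks at most two entries of $Y$.

A non-exceptional entry of $Y_1$ can only be blocked by an exceptional entry. Hence at most $6u$ entries of $Y_1$ are unselected. Since $Y_1$ covers all indices outside $U$, at most $12u$ non-exceptional diagonal entries are selected. A non-exceptional entry of $Y_2$ can only be blocked by an exceptional or a diagonal entry. Altogether,
\[
d(\Phi(X'),Y)\le2u+4u+24u\le\eta k_*
\]
for small $\gamma$. Thus $\Phi(\mathcal X)\subset\mathcal Y$.

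Now let $Y'\in\mathcal Y$, and define $U'$ in the same way from $A(Y'-Y)B$. The fixed points of $Y'$ add at most $\eta L$ to the diagonal. So the non-exceptional entries of $AY'B/L$ are at least $z_3-5\eta$ on $X$, and at most $\sqrt2+6\eta<z_3-5\eta$ elsewhere. The same count gives $d(\Phi(Y'),X)\le6u\le\eta k_*$. In particular $\Phi(\mathcal Y)\subset\mathcal X$.

\paragraph{Conclusion.}
From any seed in $\mathcal X$, every later iterate is within distance $\eta k_*$ of $X$ or of $Y$. It therefore has at most $\eta k_*+7\le\epsilon k_*$ fixed points. It remains to find a suitable seed in $\mathcal X$. Delete points of $V_0$ from their cycles in $X$, making them fixed, until there are exactly $\lfloor(3-\epsilon)k_*\rfloor$ fixed points. Every nontrivial cycle of $X$ visits all eight blocks, so no other fixed point appears. At most $6k_*$ rows change, so this seed lies in $\mathcal X$. \qed

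\section{Concluding remarks}

The worst-case seed threshold of PPM is $3\sqrt{n\log n}/\rho$ whenever $\rho\gg\sqrt{\log n/n}$. Two questions remain open. First, when $\rho\asymp\sqrt{\log n/n}$, Theorems~\ref{thm:upper} and~\ref{thm:window} give sufficient conditions, but we have not determined the exact radius of the basin. Second, we do not claim that the constant $\sqrt2$ for data-independent seeds is sharp. Our results are asymptotic, and the proof of Theorem~\ref{thm:lower} gives no efficient way of finding a bad seed.

\appendix

\section{Proof of Proposition \ref{prop:cycle}}\label{app:main}

We first show, by a weighted second moment argument, that a suitable $\omega$ exists with probability at least $e^{-o(L\log n)}$. Gaussian concentration then raises this probability to $1-o(1)$, at the price of $o(L)$ further exceptional indices. All error terms below are uniform in $\rho$, in elements of $\Omega$, in sets of constraints and in the interpolation parameter.

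\subsection{The weights}
Let $Q_\omega=H(M_\omega,X)$. For a matching $N$ of constraints from one family, put
\[
q_N=\log n\sum_{e\in N}v_e=\varsigma\theta H(N,P)-\log n\sum_{e\in N}(\varsigma m_e+h).
\]
For a set $\cD$ of constraints, let $\cD_a$ be its part in family $a$. With $\Lambda=3/\eta$, define
\[
p_\cD=\sum_{a=1}^6\ \max_{N\subset\cD_a}q_N,\qquad f_{\omega,\cD}=\theta Q_\omega-\Lambda p_\cD .
\]
The maxima run over matchings, including the empty one. Thus $p_\cD\ge0$ and $p_{\cD\cup\cR}\le p_\cD+p_\cR$, and a maximizing matching contains only constraints with $v_e\ge0$. Let $\nu_{\omega,\cD}$ be the probability measure whose density with respect to $\PP$ is proportional to $e^{f_{\omega,\cD}}$. We omit $\cD$ when it contains all constraints. We write $\nu(G)$ for the expectation of $G$ under $\nu$.

For $\omega=(X,Y)$ and $\omega'=(X',Y')$, let $\ell=\ip X{X'}$ and $j=\ip Y{Y'}$. The matrices $I,X,Y,X^\top,Y^\top$ have the distinct degrees $0,1,2,-1,-2$, and matrices of distinct degrees are orthogonal. Lemma~\ref{lem:wick} therefore gives $\E Q_\omega=0$. It also gives, for a matching $N$ in a family of $\omega$ with matrix $P$,
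\begin{gather}
\E H(N,P)=O(|N|),\qquad\Var H(N,P)\le n|N|+2|N|^2+O(|N|),\label{eq:var}\\
\Cov(H(N,P),Q_\omega)=n\sum_{e\in N}m_e+O(|N|),\qquad\Cov(H(N,P),Q_{\omega'})=O(n(\ell+j+1)).\label{eq:cov}
\end{gather}
Let $N'$ be a matching in a family of the same $\omega$, with matrix $P'$, that shares no constraint with $N$. Then $\ip N{N'}\ip P{P'}=\ip N{N'^\top}\ip P{P'^\top}=0$, and so
\begin{equation}\label{eq:disj}
\Cov(H(N,P),H(N',P'))=O(|N||N'|+|N|).
\end{equation}

\subsection{A decoupling inequality}\label{app:dec}
Fix a sequence $\delta_n\to0$. Let $f=f_{\omega,\cD}$, and let $g$ have one of the forms
\[
\text{(I)}\quad g=\lambda\theta H(N_0,P_0),\qquad\qquad
\text{(II)}\quad g=f_{\omega',\cD'}+\lambda\theta H(N_0,P_0)\ \text{ with }\ell+j\le\delta_nn .
\]
Here $|\lambda|\le2$, and $N_0,P_0$ are matchings with $|N_0|\le\delta_nn$.

Let $\xi'$ be an independent copy of $\xi$, and let $\xi_u=u\xi+\sqrt{1-u^2}\,\xi'$ for $u\in[0,1]$. Let $\nu_u$ be the law of $(\xi,\xi')$ reweighted by $\exp(f(\xi)+g(\xi_u))$. Let $\mu_u$ be the same measure with the penalties $p$ removed. Its density is proportional to $e^{\theta G_0}$ for a bounded form $G_0$. Since $\theta^3n^2=o(n)$, Lemma~\ref{lem:forms} shows that every bounded form $G$ in $(\xi,\xi')$ satisfies
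\begin{equation}\label{eq:tilt}
\log\mu_u(e^{\theta G})=\theta\E G+\theta^2\Cov(G,G_0)+\tfrac{\theta^2}2\Var G+O(n).
\end{equation}

\begin{lemma}\label{lem:coarse}
There is a sequence $\delta_n'\to0$ with the following properties.
\begin{enumerate}
\item[(a)] The penalty factor has $\mu_u$-mean at least $e^{-\delta'_nn\log n}$. In particular, $d\nu_u/d\mu_u\le e^{\delta_n'n\log n}$.
\item[(b)] With $\nu_u$-probability at least $1-e^{-n}$, no family contains a matching of more than $\delta_n'n$ constraints with $v_e\ge0$. This refers to all constraints of $\omega$ evaluated at $\xi$ and, in case (II), to all those of $\omega'$ evaluated at $\xi_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be a matching in a family of $\omega$. The argument for $\omega'$ is symmetric. For quadratic forms $G,G'$ we have $\Cov(G(\xi),G'(\xi_u))=u^2\Cov(G,G')$. By \eqref{eq:cov} and the Cauchy--Schwarz inequality, the part of $G_0$ that comes from $g$ has covariance $o(n^2)$ with $H(N,P)$. So \eqref{eq:var}, \eqref{eq:cov} and \eqref{eq:tilt} give
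\[
\log\mu_u(e^{hq_N})\le-h^2\Big(\frac12-\frac{|N|}n\Big)|N|\log n+o(n\log n).
\]
A wide family has at most $4^nn^b$ matchings of size $b$, and its tolerance satisfies $h^2/2>1$. A narrow family has at most $2^n$ matchings. Hence there is $\delta_0>0$ such that
\[
\sum_{|N|=b}\mu_u(e^{hq_N})\le\exp(-cb\log n+o(n\log n))\qquad\text{for }b\le2\delta_0n .
\]
Fix $\delta\le\delta_0$. By Markov's inequality, a matching of $\lceil\delta n\rceil$ constraints with $v_e\ge0$ exists with $\mu_u$-probability at most $e^{-c\delta n\log n}$. Markov's inequality also shows that, with probability $1-o(1)$, all $N$ with $|N|\le\delta_0n$ have $q_N\le o(n\log n)$. So the penalties are $o(n\log n)$ with $\mu_u$-probability at least $1/2$, which proves (a). By (a), the bound $e^{-c\delta n\log n}$ passes to $\nu_u$ with a smaller $c$. Letting $\delta\to0$ slowly proves (b).
\end{proof}

For a choice $\alpha=(N_1,\dots,N_6)$ of matchings $N_a\subset\cD_a$, put $f_\alpha=\theta Q_\omega-\Lambda\sum_aq_{N_a}$, so that $f=\min_\alpha f_\alpha$. Define $g_\beta$ in the same way, with $g_\beta=g$ in case (I). Call $\alpha$ or $\beta$ \emph{sparse} if all its matchings have size at most $\delta_n'n$.

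\begin{lemma}[Decoupling]\label{lem:dec}
With $f$ and $g$ evaluated at the same point $\xi$,
\[
\log\frac{\E e^{f+g}}{\E e^f\,\E e^g}\le\max_{\alpha,\beta\text{ sparse}}\Cov(f_\alpha,g_\beta)+o(L\log n).
\]
\end{lemma}

\begin{proof}
The functions $f,g$ are locally Lipschitz. Up to additive constants they are $O(\theta\|\xi\|^2)$, and their gradients are $O(\theta\|\xi\|)$. So $e^f$ and $e^g$ belong to the Gaussian Sobolev space $W^{1,2}$. For functions $\phi,\psi$ in that space, the Hermite expansion gives the interpolation formula
\[
\frac d{du}\E\,\phi(\xi)\psi(\xi_u)=\E\ip{\nabla\phi(\xi)}{\nabla\psi(\xi_u)}.
\]
The left-hand side of the lemma therefore equals
\begin{equation}\label{eq:interp}
\int_0^1\nu_u\big(\ip{\nabla f(\xi)}{\nabla g(\xi_u)}\big)\,du .
\end{equation}
Almost everywhere, $\nabla f=\nabla f_\alpha$ and $\nabla g=\nabla g_\beta$ for minimizers $\alpha,\beta$. These are sparse outside an event of probability $e^{-n}$, by Lemma~\ref{lem:coarse}(b). By part (a) and Lemma~\ref{lem:forms}, the $\nu_u$-density has $L^2(\PP)$ norm $e^{O(n\log n)}$. It follows that $\nu_u(\|\xi\|^4+\|\xi'\|^4)=O(n^4)$. The exceptional event thus contributes $o(1)$ to each expectation below.

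For bounded forms $G=\xi^\top T\xi$ and $G'=\xi^\top T'\xi$, we have
\[
\ip{\nabla G(\xi)}{\nabla G'(\xi_u)}=4\xi^\top TT'\xi_u=2u\Cov(G,G')+\Gamma(G,G').
\]
Here $\Gamma(G,G')$ is a centred bounded form in $(\xi,\xi')$, of variance $O(\|TT'\|_F^2)=O(\min(\Var G,\Var G'))$. Hence the inner product in \eqref{eq:interp} is $2u\Cov(f_\alpha,g_\beta)$ plus boundedly many terms $O(\theta^2)\Gamma(G,G')$. Since $\int_0^12u\,du=1$, it suffices to bound the contribution of these terms by $o(L\log n)$. They are of two kinds.

\emph{Terms with a small matching.} Let $\delta=\max(\delta_n,\delta_n',1/\log n)$. Let $\Xi$ be the maximum of $|\Gamma(H(N,P),H(N',P'))|$ over all quadruples of matchings, one of which has size at most $\delta n$. There are at most $(n+1)^{4n}$ quadruples, and each form has variance $O(\delta n^2)$. By Lemma~\ref{lem:forms}, $\E\exp(\theta\Xi/\sqrt\delta)\le e^{Cn\log n}$. Jensen's inequality and the Cauchy--Schwarz inequality now give
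\[
\frac{\theta}{2\sqrt\delta}\,\nu_u(\Xi)\le\log\nu_u\big(e^{\theta\Xi/(2\sqrt\delta)}\big)\le Cn\log n .
\]
Thus $\theta^2\nu_u(\Xi)\le C\sqrt\delta\,L\log n=o(L\log n)$.

\emph{The term $\Gamma_0=\Gamma(Q_\omega,Q_{\omega'})$, in case (II).} Let $D$ be the diagonal matrix equal to $(-1)^a$ on $V_a$. The map $(A,Z)\mapsto(DAD,DZD)$ acts orthogonally on $\xi$. It changes the sign of $Q_\omega$ and of $Q_{\omega'}$, because $DM_\omega D=M_\omega$ and $DXD=-X$. Applied to both $\xi$ and $\xi'$, it therefore preserves $\Gamma_0$. So $\Gamma_0$ is uncorrelated with $Q_\omega(\xi)$ and with $Q_{\omega'}(\xi_u)$. Its covariance with $H(N_0,P_0)$ is $o(n^2)$ by Cauchy--Schwarz, and hence $\Cov(\Gamma_0,G_0)=o(n^2)$. For fixed $x>0$, Jensen's inequality, Lemma~\ref{lem:coarse}(a) and \eqref{eq:tilt} give
\[
x\theta\,\nu_u(\Gamma_0)\le\log\nu_u(e^{x\theta\Gamma_0})\le Cx^2n\log n+o(n\log n).
\]
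Since $x$ is arbitrary, $\theta^2\nu_u(\Gamma_0)\le o(L\log n)$.
\end{proof}

\subsection{Removing constraints, and the first moment}
For a set $\cR$ of constraints, let $w(\cR)$ be the number of its narrow constraints plus $1/n$ times the number of its wide constraints.

\begin{lemma}\label{lem:remove}
Let $\cR$ be a set of constraints of $\omega$, and let $\cD$ be its complement.
\begin{enumerate}
\item[(a)] Fix a sequence $\delta_n\to0$. If $N\subset\cR_a$ is a matching with $|N|\le\delta_nn$, $P$ is the matrix of family $a$, and $|\lambda|\le2$, then
\[
\log\nu_{\omega,\cD}\big(e^{\lambda\theta H(N,P)}\big)\le\Big(\lambda\sum_{e\in N}m_e+\Big(\frac{\lambda^2}2+o(1)\Big)|N|\Big)\log n+o(L\log n).
\]
\item[(b)] $\E e^{f_{\omega,\cD}}\le\exp\big(Cw(\cR)+o(L\log n)\big)\,\E e^{f_\omega}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply Lemma~\ref{lem:dec} with $g=\lambda\theta H(N,P)$. By \eqref{eq:var}, $\log\E e^g\le(\lambda^2/2+o(1))|N|\log n$. By \eqref{eq:cov} and \eqref{eq:disj}, every sparse $\alpha$ satisfies
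\[
\Cov(f_\alpha,g)=\Big(\lambda\sum_{e\in N}m_e+o(|N|)\Big)\log n .
\]

For (b), let $\delta_n$ be the sequence that Lemma~\ref{lem:coarse} provides when $g=0$. Apply (a) with $\lambda=\varsigma h$, and sum over the matchings $N\subset\cR_a$ with $|N|\le\delta_nn$:
\[
\sum_N\nu_{\omega,\cD}(e^{hq_N})\le e^{o(L\log n)}\big(1+n^{-h^2/2+o(1)}\big)^{|\cR_a|}\le e^{w(\cR)+o(L\log n)} .
\]
By Markov's inequality and Lemma~\ref{lem:coarse}(b), we have $p_\cR\le Cw(\cR)+o(L\log n)$ with $\nu_{\omega,\cD}$-probability at least $1/2$. Subadditivity of the penalty gives $\E e^{f_\omega}\ge\E e^{f_{\omega,\cD}}\,\nu_{\omega,\cD}(e^{-\Lambda p_\cR})$, and (b) follows.
\end{proof}

Let $b=\lceil\gamma L/25\rceil$. Let $\cG_\omega$ be the event that no family contains a matching of $b$ constraints with $v_e\ge\eta$.

For $J,K\subset[n]$, let $X_K$ consist of the rows of $X$ in $K$. Let $M_J$ be obtained from $M_\omega$ by deleting the off-diagonal entries in the rows outside $J$. Given a sequence $\epsilon_n\to0$, let $\cT_\omega$ be the event that
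\[
\theta H(M_J,X_K)\le\theta^2\|M_J\|_F^2|K|+\epsilon_nn\log n\qquad\text{for all }J,K\subset[n].
\]

\begin{lemma}\label{lem:first}
If $\epsilon_n\to0$ slowly enough, then $\nu_\omega(\cG_\omega\cap\cT_\omega)=1-o(1)$.
\end{lemma}

\begin{proof}
Fix a matching $N$ of $b$ constraints in one family. Let $\cR$ consist of all constraints that share an index with an entry of $N$, and let $\cD$ be its complement. Then $w(\cR)=O(b)$. Any matching in $\cD$ from the same family can be extended by $N$. So if $v_e\ge\eta$ throughout $N$, then
\[
f_\omega\le f_{\omega,\cD}-\Lambda\eta b\log n=f_{\omega,\cD}-3b\log n .
\]
By Lemma~\ref{lem:remove}(b), this event has $\nu_\omega$-probability at most $n^{-3b+o(b)}$. There are at most $6n^{2b}$ choices of $N$, so $\nu_\omega(\cG_\omega)=1-o(1)$.

The form $H(M_J,X_K)$ has mean zero and variance $O(n^2)$. Its covariance with $Q_\omega$ is $\|M_J\|_F^2|K|+O(n)$. Replace $\epsilon_n$ by a small constant $x$, and use \eqref{eq:tilt} with $g=0$. Chernoff's bound shows that $\cT_\omega$ fails with $\mu_u$-probability at most $4^ne^{-cx^2n\log n}$. By Lemma~\ref{lem:coarse}(a), its failure probability under $\nu_\omega$ is also $o(1)$. Now let $x\to0$ slowly.
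\end{proof}

\subsection{The second moment}
Define
\[
R(\omega,\omega')=\frac{\E\big[e^{f_\omega+f_{\omega'}}\mathbf 1_{\cT_{\omega'}}\big]}{\E e^{f_\omega}\,\E e^{f_{\omega'}}}.
\]

\begin{lemma}\label{lem:large}
For all $\omega,\omega'$, we have $\log R(\omega,\omega')\le(1-c)(\ell+j)\log n+o(n\log n)$.
\end{lemma}

\begin{proof}
Let $K$ be the set of rows where $X$ and $X'$ agree, and $J$ the set where $Y$ and $Y'$ agree. Write $j=j_1+j_2$, where $j_i=\ip{Y_i}{Y'_i}\le n/2$. The form $G=H(M_J,X_K)$ is the same for $\omega$ and $\omega'$. Put
\[
\mathsf V=n\|M_\omega\|_F^2,\qquad\mathsf W=\|M_J\|_F^2\,\ell=(s^2n+4j_1+z_2^2j_2)\,\ell .
\]
Up to $O(n)$, the forms $Q_\omega$ and $Q_{\omega'}$ have variance $\mathsf V$. Up to the same error, $\Var G$ and the three covariances among $Q_\omega,Q_{\omega'},G$ all equal $\mathsf W$. Hence $\Var(Q_\omega+Q_{\omega'}-G)=2\mathsf V-\mathsf W+O(n)$.

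On $\cT_{\omega'}$ we have $\theta G\le\theta^2\mathsf W+o(n\log n)$. Dropping the penalties, we see that the numerator of $R$ is at most
\[
e^{\theta^2\mathsf W+o(n\log n)}\,\E e^{\theta(Q_\omega+Q_{\omega'}-G)}=e^{\theta^2(\mathsf V+\mathsf W/2)+o(n\log n)} .
\]
By Lemma~\ref{lem:coarse}(a), the denominator is at least $e^{\theta^2\mathsf V-o(n\log n)}$. Thus $\log R\le\theta^2\mathsf W/2+o(n\log n)$. Finally, \eqref{eq:choice} gives
\[
\tfrac12(s^2n+4j_1+z_2^2j_2)-(n+j)\le\tfrac n4(2s^2+z_2^2-4)\le-c(n+j).
\]
Therefore $\theta^2\mathsf W/2\le(1-c)\frac\ell n(n+j)\log n\le(1-c)(\ell+j)\log n$.
\end{proof}

\begin{lemma}\label{lem:small}
Fix a sequence $\delta_n\to0$. If $\ell+j\le\delta_nn$ and $n$ is large, then
\[
\log R(\omega,\omega')\le\Big(\frac12-\frac\epsilon6\Big)\ell\log n+\frac j4\log n+o(L\log n).
\]
\end{lemma}

\begin{proof}
Let $X_K=X\cap X'$. Let $\cR$ consist of the following constraints of $\omega'$: those of family 6 on $X_K$, and the wide constraints whose entry lies in $X\cup Y\cup X^\top\cup Y^\top$. Then $w(\cR)\le\ell+8$. Let $\cD'$ be the complement of $\cR$, and put
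\[
g=f_{\omega',\cD'}+s\theta H(X_K,I).
\]
We compare $f_{\omega'}$ with $g$, estimate $\E e^g$, and then decouple $g$ from $f_\omega$.

The penalty of family 6 is $\log n\sum_e(v_e)_+$, and in this family $-\theta(AB)_e=(v_e+s+\eta)\log n$. Since $\Lambda\ge s$,
\begin{equation}\label{eq:s1}
f_{\omega'}\le g+\log n\sum_{e\in X_K}\big(s(v_e+s+\eta)-\Lambda(v_e)_+\big)\le g+s(s+\eta)\ell\log n .
\end{equation}
Next, $\E e^g=\E e^{f_{\omega',\cD'}}\,\nu_{\omega',\cD'}(e^{s\theta H(X_K,I)})$. Both parts of Lemma~\ref{lem:remove}, with $\lambda=s$ and $m_e=-s$, give
\begin{equation}\label{eq:s2}
\log\E e^g\le\log\E e^{f_{\omega'}}-\Big(\frac{s^2}2-o(1)\Big)\ell\log n+o(L\log n).
\end{equation}

We now apply Lemma~\ref{lem:dec} to $f_\omega$ and $g$. Let $\alpha,\beta$ be sparse, and let $\delta=\max(\delta_n,\delta_n')$. Up to a constant, $f_\alpha$ is a sum of boundedly many terms $O(\theta)H(N,P)$. After swapping the arguments if necessary, each term has one of three types:
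\[
\text{(i) }N\subset Y,\ P\subset X;\qquad\text{(ii) }N\subset I,\ P\subset X;\qquad\text{(iii) $N$ wide, }|N|\le\delta n,\ P\in\{X,Y\}.
\]
The same holds for the terms $H(N',P')$ of $g_\beta$, with $X',Y'$ in place of $X,Y$. Note that
\[
Q_{\omega'}+sH(X_K,I)=H(z_1Y_1'+z_2Y_2',X')-sH(I,X'\setminus X).
\]
We claim that each of the four products in the covariance formula of Lemma~\ref{lem:wick} is $O(\delta n(\ell+j))$.
\begin{itemize}
\item For two terms of type (i), the only nonzero product is at most $j\ell$. For one term of type (i) and one of type (ii), all products vanish, by comparing degrees.
\item For two terms of type (ii), only $\ip N{N'}\ip P{P'}$ can be nonzero. If either term comes from family 4, this product is at most $\delta n\ell$. Otherwise $P'\subset X'\setminus X$, and it vanishes.
\item Suppose exactly one term has type (iii). In each product, the factor containing the wide matching is at most $\delta n$. The other factor is at most $\ell+j$, by comparing degrees.
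\item Suppose both terms have type (iii). The products that pair $N$ with $N'$ or $N'^\top$ are at most $\delta n(\ell+j)$. The other two contain $\ip P{N'}$ or $\ip P{N'^\top}$, and these vanish by the choice of $\cR$.
\end{itemize}
Thus $\Cov(f_\alpha,g_\beta)=O(\delta(\ell+j)\log n+\log n)$. Combining Lemma~\ref{lem:dec} with \eqref{eq:s1} and \eqref{eq:s2}, we obtain
\[
\log R\le\Big(\frac{s^2}2+s\eta+o(1)\Big)\ell\log n+o(j\log n)+o(L\log n).
\]
The lemma now follows from \eqref{eq:choice}.
\end{proof}

Let $\omega,\omega'$ be independent and uniform in $\Omega$. Prescribing $\ell$ entries of $X'$ has probability at most $(8e/n)^\ell$, and the same holds for $Y'$, which is independent of $X'$. So the overlaps equal $(\ell,j)$ with probability at most $C^{\ell+j}/(\ell!\,j!)$.

Since $\log\ell!\ge\ell\log n-n$, Lemma~\ref{lem:large} shows that, for each fixed $\delta>0$, the pairs with $\ell+j>\delta n$ contribute $o(1)$ to the average of $R$. The same is then true for some sequence $\delta_n\to0$ in place of $\delta$. By Lemma~\ref{lem:small}, the remaining pairs contribute at most
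\[
e^{o(L\log n)}\sum_{\ell\ge0}\frac{(Cn^{1/2-\epsilon/6})^\ell}{\ell!}\sum_{j\ge0}\frac{(Cn^{1/4})^j}{j!}=e^{o(L\log n)} .
\]
Consider the random variable
\[
\Sigma=\frac1{|\Omega|}\sum_{\omega\in\Omega}\frac{e^{f_\omega}\mathbf 1_{\cG_\omega\cap\cT_\omega}}{\E e^{f_\omega}} .
\]
Lemma~\ref{lem:first} gives $\E\Sigma=1-o(1)$, and we have just shown that $\E\Sigma^2\le e^{o(L\log n)}$. So the set $\cG=\bigcup_\omega\cG_\omega$ satisfies
\begin{equation}\label{eq:pz}
\PP(\cG)\ge\PP(\Sigma>0)\ge\frac{(\E\Sigma)^2}{\E\Sigma^2}\ge e^{-o(L\log n)} .
\end{equation}

\subsection{From small probability to high probability}
For a standard Gaussian vector $\xi$ and any Borel set $\cG$, we have $\E\exp(\operatorname{dist}(\xi,\cG)^2/4)\le1/\PP(\cG)$ \citep{Mau}. By \eqref{eq:pz}, w.h.p.\ there are $\omega\in\Omega$ and $\xi^\circ\in\cG_\omega$ such that
\[
\|\xi-\xi^\circ\|^2=o(L\log n).
\]
Also $\|A\|,\|B\|\le3\sqrt n$ w.h.p. On this event, every matching $N$ of size $b$ and every $P\in\cP_n$ satisfy
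\[
\|\nabla H(N,P)(\xi)\|\le C\|N\|_F(\|A\|+\|B\|)\le C\sqrt{bn}.
\]
Since $H(N,P)$ is a bounded form and $b\asymp L$, it follows that
\[
|H(N,P)(\xi)-H(N,P)(\xi^\circ)|\le C\sqrt{bn}\,\|\xi-\xi^\circ\|+C\|\xi-\xi^\circ\|^2=o(bL).
\]
So no family contains a matching of $b$ constraints with $v_e(\xi)-v_e(\xi^\circ)\ge\eta$. As $\xi^\circ\in\cG_\omega$, no family contains a matching of $2b$ constraints with $v_e(\xi)>2\eta$.

In each family, take a maximal matching of constraints with $v_e(\xi)>2\eta$, and let $U$ be the set of all their indices. Then $|U|\le24b\le\gamma L$. By maximality, every constraint with $v_e(\xi)>2\eta$ has an index in $U$. This proves Proposition~\ref{prop:cycle}. \qed

\section{Proofs of the technical lemmas}\label{app:tech}

\begin{proof}[Proof of Lemma \ref{lem:wick}]
We have $|H(N,P)|\le\|N\|\|P\|\|A\|_F\|B\|_F\le C\|\xi\|^2$, so the form is bounded. The covariances of the entries are
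\[
\E A_{ik}A_{jl}=\E B_{ik}B_{jl}=\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj},\qquad\E A_{ik}B_{jl}=\rho\,\E A_{ik}A_{jl}.
\]
This gives the mean. By Wick's formula,
\[
\Cov(A_{ik}B_{jl},A_{i'k'}B_{j'l'})=\E[A_{ik}A_{i'k'}]\,\E[B_{jl}B_{j'l'}]+\E[A_{ik}B_{j'l'}]\,\E[B_{jl}A_{i'k'}].
\]
Summing the first product against $N_{ij}P_{kl}N'_{i'j'}P'_{k'l'}$ yields
\[
\ip N{N'}\ip P{P'}+\ip N{P'}\ip P{N'}+\sum_{i,j,k,l}N_{ij}P_{kl}\big(N'_{il}P'_{kj}+N'_{kj}P'_{il}\big).
\]
The last sum is $O(|N|)$, because the row and column sums are bounded. The second product yields $\rho^2$ times the same expression with $N',P'$ transposed. When $N'=N$ and $P'=P$, every term is $O(\|N\|_F^2\|P\|_F^2)=O(|N||P|)$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:forms}]
This is the computation of \citet{LM}. If $G=\zeta^\top T\zeta$ and $T$ has eigenvalues $\tau_i$, then $\Var G=2\sum_i\tau_i^2$ and
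\[
\log\E e^{\lambda(G-\E G)}=\sum_i\Big(-\frac12\log(1-2\lambda\tau_i)-\lambda\tau_i\Big).
\]
Taylor expansion gives the second assertion. For $2|\lambda|\|T\|<1$, the sum is at most $\lambda^2\Var G/(2-4|\lambda|\|T\|)$. Chernoff's bound then gives the first assertion, with $C=2\|T\|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:unif}]
There are at most $n^{2(a+b)}$ pairs of matchings of sizes exactly $a$ and $b$, and each has $\Var H(N,P)=O(ab)$. Apply Lemma~\ref{lem:forms} with $x=3(a+b)\log n$, and sum over $a,b\ge1$. For the second assertion, take $x=2n$ and a union bound over the $4^n$ pairs $(W,F)$.
\end{proof}

\end{document}
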